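\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The Grothendieck Group of the Fukaya Category of a Surface]
{A Short Computation of the Grothendieck Group of the Fukaya Category of a Higher Genus Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Abouzaid's theorem on the Grothendieck group of the derived Fukaya category of a closed surface of genus at least two. All the invariants come from one first order deformation, and all the relations from one configuration of curves.
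\end{abstract}

\maketitle

\section{Introduction}

The Fukaya category of a surface is defined by counting immersed polygons, so one can hope to compute its invariants by hand. For closed surfaces of genus at least two, Abouzaid \cite{abouzaid} did this for the Grothendieck group.

His proof has two halves. The first shows that the homology class, holonomy and winding number of a curve descend to the Grothendieck group. It builds a $2$-chain out of a contraction of a twisted complex, and computes the boundary, the area and the winding number of this chain in turn. The second half shows that there are no other invariants. It uses Floer theory for immersed curves, Hamiltonian invariance, a surgery formula, the exact triangle of a Dehn twist, a case analysis of pairs of pants, and generators for the Hamiltonian mapping class and Torelli groups.

The later treatments known to us keep to this plan. Azam and Blanchet \cite{AB} adapt it to a category defined without an area form. Perrier \cite{perrier} and Rathel-Fournier \cite{RF} carry the second half over to Lagrangian cobordism groups, and the latter reduces the action of a Dehn twist to the case of curves meeting once or twice. Both quote \cite{abouzaid} for the Grothendieck group itself.

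Our purpose is to give a simpler proof. Let $\pi: S\Sigma \to \Sigma$ be the unit tangent bundle of a closed connected surface $\Sigma$ with area form $\omega$. If $\chi(\Sigma)<0$, we may fix a $1$-form $\theta$ on $S\Sigma$ with $d\theta = \pi^*\omega$. The unit tangent vectors of an oriented curve $\gamma$ form a loop $\tilde\gamma$, and we set
\[ \hol(\gamma) = \int_{\tilde\gamma} \theta, \qquad \Phi(\gamma) = \big([\tilde\gamma], \hol(\gamma)\big) \in H_1(S\Sigma,\bZ) \oplus \bR . \]

\begin{thm}[Abouzaid] \label{main}
Suppose that $\chi(\Sigma)<0$, and let $K$ be the Grothendieck group of the derived Fukaya category of $\Sigma$. Then $\Phi$ induces an isomorphism
\[ K \cong H_1(S\Sigma,\bZ) \oplus \bR . \]
\end{thm}

\begin{rem}
The category is that of \cite{abouzaid}. It is defined over the integral Novikov ring, it contains all essential embedded curves, separating or not, and it is derived using twisted complexes. We assume its construction, including the $A_\infty$ equations, and no other result of Floer theory. The remaining inputs are the textbook facts about surfaces listed in the appendices.
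\end{rem}

There are three simplifications. First, we use $\Phi$ itself as the monodromy of an infinitesimal local system on each curve. Every twisted complex deforms along with these local systems, and taking a trace shows that $\Phi$ vanishes on the acyclic ones. This treats the three invariants together, and no $2$-chain is needed.

Second, we prove only one relation: the curves in a cyclic chain which bounds two polygons of equal area sum to zero in $K$. We call such a chain a necklace, and the proof is the inspection of a complex with four generators. Necklaces of two curves account for isotopies, necklaces of three for Dehn twists, and necklaces of four for separating curves. Immersed curves never appear.

Third, we need the formula for a Dehn twist only on curves which meet its core at most once. It implies that the mapping class group fixes every null-homologous class, up to the effect of area. This replaces both the Torelli group and the case analysis of pairs of pants.

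\begin{rem}
Several ideas below are borrowed. The invariant $\Phi$, the comparison of a twisted complex with a nearby copy, the argument of Lemma \ref{thin}, and the use of the Lickorish generators come from \cite{abouzaid}. Necklaces of two and three curves are the basic cases of Hamiltonian invariance and of the surgery triangle, see \cite[Sections 4 and 5]{abouzaid} and \cite{seidel-les}. An analogous relation for arcs bounding a single polygon appears in \cite{HKK}. The trace is the usual Poincar\'e duality of Floer theory, and deformation classes of objects are used systematically in \cite{seidel-flux}. Isotopies are broken into $C^1$-small steps as in \cite[Lemma 2.12]{AS}. The link between $H_1(S\Sigma,\bZ)$ and functions of curves which are linear under Dehn twists is due to Humphries and Johnson \cite{HJ}.
\end{rem}

The paper is organized as follows. Section \ref{category} recalls the definitions, and Section \ref{nearby} constructs the identity morphism and the trace of a twisted complex. In Section \ref{acyclic} we show that $\Phi$ is well defined on $K$. Necklaces are studied in Section \ref{necklaces}, and Sections \ref{isotopic} and \ref{computing} deduce the theorem. Two appendices collect the facts about surfaces.

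\section{Polygons and twisted complexes} \label{category}

Let $g \geq 2$ be the genus of $\Sigma$. A {\bf curve} is an oriented, embedded, non-contractible circle with one marked point, which records the bounding spin structure. A finite set of curves is {\bf transverse} if its members cross transversally, without triple points and away from the marked points.

Let $\Lambda$ be the ring of series $\sum_{i \geq 0} a_i t^{\lambda_i}$ with $a_i \in \bZ$ and real exponents $\lambda_i \to \infty$. For a transverse pair, $CF^*(\alpha,\beta)$ is the free $\Lambda$-module on $\alpha \cap \beta$. It is graded modulo $2$, and a generator $x$ has degree $|x|=1$ when the tangent vectors of $\alpha$ and $\beta$, in this order, form a positive basis at $x$.

A {\bf polygon} $u$ is an orientation preserving immersion of a disc with $k+1 \geq 2$ convex corners, whose sides lie, in counterclockwise order, on transverse curves $\gamma_0, \ldots, \gamma_k$. Its corners are the {\bf inputs} $x_i \in CF^*(\gamma_{i-1},\gamma_i)$ and the {\bf output} $y \in CF^*(\gamma_0,\gamma_k)$. Put $s_i = 1$ if the side on $\gamma_i$ follows the orientation of $\gamma_i$, and $s_i=-1$ otherwise. The boundary turns left at each corner, so
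\begin{equation} \label{parity}
s_i = s_{i-1} \iff x_i \text{ is odd}.
\end{equation}
The operation $m_k(x_k,\ldots,x_1)$ is the sum, over all polygons with these inputs, of
\begin{equation} \label{count}
(-1)^{\# u} \, s_1^{|x_1|} \cdots s_k^{|x_k|} \, s_k^{|y|} \; t^{\omega(u)} \, y .
\end{equation}
Here $\omega(u)$ is the area of $u$, and $\# u$ counts the passages of its boundary through marked points. These operations define the $A_\infty$ pre-category $\Fuk(\Sigma)$ of \cite[Section 3]{abouzaid}.

The terms of the $A_\infty$ equations cancel in pairs, given by the two ways of cutting a disc with one reflex corner into two polygons. Both terms of a pair have the same total boundary on each curve. As usual, the equations therefore remain true if the curves carry rank one local systems over a commutative ring, and \eqref{count} is multiplied by the parallel transports along the sides of $u$.

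A {\bf twisted complex} $\Gamma = (\gamma_1,\ldots,\gamma_n;\delta)$ is a transverse sequence of curves with an element $\delta \in \bigoplus_{k<l} CF^1(\gamma_k,\gamma_l)$ satisfying
\begin{equation} \label{MC}
\sum_{j \geq 1} m_j(\delta,\ldots,\delta) = 0 .
\end{equation}
The morphisms between two twisted complexes form the direct sum of the Floer complexes of their curves. The operations $\hat m_k$ are obtained from the $m_j$ by inserting the elements $\delta$ in all possible ways. Reversing the orientation of a curve gives its shift $\gamma[1]$.

The group $K$ is generated by quasi-isomorphism classes of twisted complexes, with one relation for each cone. In particular $[\Gamma] = \sum_k [\gamma_k]$ and $[\gamma[1]] = -[\gamma]$.

\begin{defin}
A twisted complex $\Gamma$ is {\bf acyclic} if the complexes $CF^*(\beta,\Gamma)$ and $CF^*(\Gamma,\beta)$ are acyclic for every curve $\beta$ transverse to $\Gamma$.
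\end{defin}

Any twisted complex is filtered by its curves, so the same condition then holds with a twisted complex in place of $\beta$. Thus an acyclic $\Gamma$ is quasi-isomorphic to zero, and $\sum_k [\gamma_k] = 0$ in $K$. Conversely, the cone of a quasi-isomorphism is acyclic. Hence a function on curves induces a homomorphism on $K$ as soon as it changes sign under the shift and sums to zero on each acyclic twisted complex.

\section{Nearby curves} \label{nearby}

A curve is not transverse to itself, so the identity of a twisted complex $\Gamma = (\gamma_1,\ldots,\gamma_n;\delta)$ has to be represented using a nearby copy. Fix a curve $\beta$ transverse to $\Gamma$. In this section $\beta$ may have any number of marked points.

Choose two unmarked points $p_k$ and $q_k$ on each $\gamma_k$, away from $\beta$ and the other curves. In a standard neighbourhood of $\gamma_k$, let $\gamma_k'$ be the graph of a small multiple of a function with integral zero which has simple zeros at $p_k$ and $q_k$ and no others. We arrange that $\gamma'_k$ passes to the left of $\gamma_k$ at $p_k$, and we place its marked point next to that of $\gamma_k$. We call $\gamma_k'$ a {\bf push-off} of $\gamma_k$.

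In $CF^*(\gamma'_k,\gamma_k)$ the point $p_k$ is even and $q_k$ is odd. The two curves bound two thin bigons of equal area, one on the left of $\gamma_k$ and one on its right. Both have input $p_k$ and output $q_k$. We take the push-offs so close that the other curves $\beta$, $\gamma_l$ and $\gamma_l'$ meet these bigons in disjoint {\bf short arcs} running from one side to the other.

\begin{prop} \label{identity}
The push-offs underlie a twisted complex $\Gamma'$ for which the following hold, once the generators of $CF^*(\Gamma',\Gamma)$ are rescaled by suitable powers of $t$.
\begin{enumerate}
\item The left and right bigons contribute $q_k$ and $-q_k$ to $m_1(p_k)$, and $E = \sum_k p_k$ is closed.
\item If $\tr: CF^*(\Gamma',\Gamma) \to \Lambda$ is the sum of the coefficients of the $q_k$, then $\tr \circ\, \hat m_1 = 0$.
\item Multiplication by $E$ gives bijections
\[ CF^*(\beta,\Gamma') \to CF^*(\beta,\Gamma), \qquad CF^*(\Gamma,\beta) \to CF^*(\Gamma',\beta) . \]
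\end{enumerate}
\end{prop}

We first find the polygons involved.

\begin{lem} \label{thin}
A polygon with input $p_k$ or with output $q_k$ is either one of the two thin bigons, or a triangle cut from one of them by a short arc.
\end{lem}

\begin{proof}
Such a corner must occupy one of two opposite quadrants, and these are the quadrants of the thin bigons. The short arcs divide each bigon into a row of cells. The polygon covers the first cell of one row, and the two edges of that cell on $\gamma_k$ and $\gamma_k'$ belong to its boundary. If the short arc at the far end of the cell also belongs to the boundary, the polygon closes up as a triangle. Otherwise the polygon covers the next cell. Its two sides then continue straight on, since turning away from the bigon would create a reflex corner. We repeat the argument until we meet a short arc in the boundary or the other corner of the bigon.
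\end{proof}

\begin{proof}[Proof of Proposition \ref{identity}]
We begin by removing the areas of the thin regions. Let $N$ be a regular neighbourhood of $\bigcup_k \gamma_k$ containing the thin bigons. The $\gamma_k$ share no edges, so they are independent in $H_1(N,\bR)$. There is therefore a $1$-form $\lambda$ on $\Sigma$ with $d\lambda = \omega$ on $N$ and $\int_{\gamma_k} \lambda = 0$ for all $k$. Since the two bigons have equal area, $\int_{\gamma'_k}\lambda = 0$ as well.

On each of these $2n$ curves $\alpha$, write $\lambda|_\alpha = dh_\alpha$, and replace each generator $x \in CF^*(\alpha_0,\alpha_1)$ by $t^{h_{\alpha_1}(x) - h_{\alpha_0}(x)}x$. By Stokes' theorem, the operations on the new generators are given by \eqref{count} with $\omega$ replaced by $\omega - d\lambda$, which vanishes on $N$.

Since the $\gamma_k$ are transverse, a small isotopy supported in $N$ carries each $\gamma_k$ to $\gamma_k'$, with its marked point. It preserves $\omega - d\lambda$. We therefore get a solution $\delta'$ of \eqref{MC} by writing $\delta$ in the new generators and replacing each $c \in \gamma_k \cap \gamma_l$ by its image $c' \in \gamma'_k \cap \gamma'_l$. This defines $\Gamma'$.

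Each polygon of Lemma \ref{thin} passes both marked points of $\gamma_k$ and $\gamma'_k$, or neither. So the bigons contribute as stated. A short arc with ends $z$ and $\hat z$ cuts its bigon into a triangle at $p_k$ and a triangle at $q_k$. By \eqref{parity} and \eqref{count}, these give
\begin{equation} \label{triangles}
m_2(z,p_k) = \hat z, \qquad m_2(p_k,z) = (-1)^{|z|} \hat z, \qquad \tr m_2(\hat z, z) = (-1)^{|z|} ,
\end{equation}
where $z$ is the end on $\gamma_k$ in the first formula and the end on $\gamma'_k$ in the other two. For a short arc on $\beta$, the first two formulas hold up to a power of $t$. By Lemma \ref{thin} there are no other terms with input $p_k$, and (3) follows.

Now let $c \in CF^1(\gamma_k,\gamma_l)$ occur in $\delta$ with coefficient $P$. Its contribution to $\hat m_1(E)$ is
\[ P \big( m_2(c,p_k) + m_2(p_l,c') \big) . \]
By \eqref{triangles}, the two terms are the point of $\gamma'_k \cap \gamma_l$ next to $c$, taken with opposite signs. This proves (1).

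Finally, $c$ contributes to $\tr \hat m_1(z)$ only when the generator $z$ is the point of $\gamma'_l \cap \gamma_k$ next to $c$. This point is even, and the contribution is
\[ P \big( \tr m_2(c,z) + \tr m_2(z,c') \big) = P(1-1) = 0 . \]
The bigons cancel too, which proves (2).
\end{proof}

\begin{cor} \label{criterion}
If $CF^*(\gamma_k',\Gamma)$ is acyclic for every $k$, then so are $CF^*(\beta,\Gamma)$ and $CF^*(\Gamma,\beta)$.
\end{cor}

\begin{proof}
Filtering $\Gamma'$ by its curves, we see that $CF^*(\Gamma',\Gamma)$ is acyclic, so $E$ is exact. The maps in (3) are isomorphisms of complexes, up to sign, and they now induce zero on cohomology.
\end{proof}

\section{Invariants of acyclic complexes} \label{acyclic}

In this section we show that $\Phi$ is defined on $K$. Since $\Phi(\gamma[1]) = -\Phi(\gamma)$ by Lemma \ref{lifts}, it is enough to establish the following.

\begin{prop} \label{zero}
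If $\Gamma = (\gamma_1,\ldots,\gamma_n;\delta)$ is acyclic, then $\sum_k \Phi(\gamma_k) = 0$.
\end{prop}

Write $A = H_1(S\Sigma,\bZ) \oplus \bR$, and regard $\bR$ as its second summand. Let $\bZ \oplus \epsilon A$ be the commutative ring in which the product of any two elements of $\epsilon A$ is zero. Let $\Lambda_\epsilon \supset \Lambda$ be the ring of Novikov series with coefficients in $\bZ \oplus \epsilon A$. The formula
\[ \sigma \Big( \sum a_i t^{\lambda_i} \Big) = \sum a_i (1 + \epsilon \lambda_i) t^{\lambda_i} \]
defines a continuous ring homomorphism $\sigma: \Lambda \to \Lambda_\epsilon$.

In Appendix \ref{holonomy} we assign to each path $\ell$ in $S\Sigma$ an element $\Theta(\ell) \in A$. It is additive under concatenation, and $\Theta(\tilde\gamma) = \Phi(\gamma)$. For a path $I$ in $\gamma_k$, let $\tilde I$ be the corresponding path in $\tilde\gamma_k$. We give $\gamma_k$ the local system whose parallel transport along $I$ is $1 + \epsilon \Theta(\tilde I)$.

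\begin{lem} \label{deform}
For any twisted complex, $\delta$ is the reduction modulo $\epsilon$ of a solution $\delta_\epsilon$ of \eqref{MC} over $\Lambda_\epsilon$, for the operations weighted by these local systems.
\end{lem}

\begin{proof}
Here we use the original generators, without rescaling. For $x \in CF^1(\gamma_k,\gamma_l)$, let $r_x$ be the path in the fibre over $x$ which rotates the tangent vector of $\gamma_k$ counterclockwise to that of $\gamma_l$. If $\delta = \sum_x P_x \, x$, we set
\[ \delta_\epsilon = \sum_x \sigma(P_x) \big(1 + \epsilon \Theta(r_x)\big) \, x . \]

Let $u$ be a polygon contributing to \eqref{MC}, with sides $I_i$, inputs $x_i$ and output $y$. All the inputs are odd, so by \eqref{parity} the sides either all follow the orientations of their curves or all oppose them. In particular $y$ is odd as a morphism from the last curve to the first, and $r_y$ is defined. The paths $\tilde I_i$, $r_{x_i}$ and $r_y$ join up into the loop of tangent vectors of $\partial u$, or into the loop of their negatives. By Lemma \ref{lifts},
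\[ \sum_i \Theta(\tilde I_i) + \sum_i \Theta(r_{x_i}) = \omega(u) + \Theta(F) - \Theta(r_y) , \]
where $F$ is a fibre of $S\Sigma$. So if $u$ contributes $Q_u y$ to the equation for $\delta$, it contributes
\[ \sigma(Q_u) \, \big( 1 + \epsilon \Theta(F) - \epsilon \Theta(r_y) \big) \, y \]
to the equation for $\delta_\epsilon$. The middle factor depends only on $y$. For each $y$ we have $\sum_u Q_u = 0$, and hence $\sum_u \sigma(Q_u) = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
Take $\Gamma'$, $E$ and $\tr$ from Proposition \ref{identity}, and let $d$ be the differential of $CF^*(\Gamma',\Gamma)$. Deform $\Gamma$ as in Lemma \ref{deform}, and leave $\Gamma'$ unchanged. This gives a differential $d_\epsilon$ on $CF^*(\Gamma',\Gamma) \otimes_\Lambda \Lambda_\epsilon$ which agrees with $d$ modulo $\epsilon$.

As $\Gamma$ is acyclic, $E = dH$ for some $H$. Thus $d_\epsilon H = E + \xi$, where $\xi$ vanishes modulo $\epsilon$. Applying $d_\epsilon$ gives $0 = d_\epsilon E + d\xi$, and therefore
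\[ \tr (d_\epsilon E) = 0 . \]

We now compute this trace directly. Every term of $d_\epsilon p_k$ is a morphism from $\gamma'_i$ to $\gamma_j$ with $i \leq k \leq j$. It has trace zero unless $i=j=k$, so only the two thin bigons matter. Their sides $I_k^+$ and $I_k^-$ on $\gamma_k$ run from $p_k$ to $q_k$, forwards and backwards respectively. Hence
\[ \tr(d_\epsilon E) = \sum_k \Big( \big(1 + \epsilon\Theta(\tilde I_k^+)\big) - \big(1 + \epsilon\Theta(\tilde I_k^-)\big) \Big) = \epsilon \sum_k \Phi(\gamma_k) . \qedhere \]
\end{proof}

\section{Relations from necklaces} \label{necklaces}

\begin{defin} \label{def-necklace}
Let $\gamma_1,\ldots,\gamma_n$ be transverse curves, with $n \geq 2$ and indices taken modulo $n$. They form an {\bf embedded necklace} if there are embedded polygons $u$ and $v$ of equal area, meeting only at their common corners $c_1,\ldots,c_n$, such that
\begin{enumerate}
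\item $\gamma_k$ consists of a side of $u$ from $c_{k-1}$ to $c_k$, with $u$ on its left, followed by a side of $v$ from $c_k$ to $c_{k-1}$, with $v$ on its right, and
\item each component of the complement of $u \cup v$ contains a loop which is not contractible in the surface.
\end{enumerate}
They form a {\bf necklace} if they have lifts to a finite cover of $\Sigma$, each projecting bijectively, which form an embedded necklace.
\end{defin}

\begin{prop} \label{relation}
If $\gamma_1,\ldots,\gamma_n$ form a necklace, then $\sum_k [\gamma_k] = 0$ in $K$.
\end{prop}

\begin{proof}
The corner $c_k$ is odd in $CF^*(\gamma_k,\gamma_{k+1})$. We will show that $\delta = c_1 + \cdots + c_{n-1}$ defines an acyclic twisted complex $\Gamma$. Assume first that the necklace is embedded.

Over a component of the complement of the curves, a polygon is a finite covering. If this covering is not empty, then a power of every loop in the component lifts to a disc. Since $\pi_1(\Sigma)$ is torsion free, no polygon can meet a component containing a non-contractible loop. We call such a component {\bf forbidden}.

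It follows that $u$ and $v$ are the only polygons bounded by the $\gamma_k$. They contribute to $m_{n-1}(c_{n-1},\ldots,c_1)$ with the same output, the same area, and signs $(-1)^{\# u}$ and $(-1)^{\# v + n-1}$. As $\# u + \# v = n$, they cancel, and \eqref{MC} holds.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[xscale=1.15]
\fill[gray!20] (0,0) rectangle (4,1.6);
\fill[gray!20] (4,0) rectangle (8,-1.6);
\draw[->] (0,0) -- (9,0) node[right] {$\gamma_k$};
\foreach \x in {0,4,8} \draw (\x,-1.6) -- (\x,1.6);
\draw[dashed,thick] (0,-1) cos (2,0) sin (4,1) cos (6,0) sin (8,-1);
\node[above] at (0,1.6) {$\gamma_{k-1}$};
\node[above] at (4,1.6) {$\gamma_{k+1}$};
\node[above] at (8,1.6) {$\gamma_{k-1}$};
\node at (5.4,0.9) {$\gamma_k'$};
\node[left] at (0,0) {$c_{k-1}$};
\node[above right] at (8,0) {$c_{k-1}$};
\node[below left] at (4,0) {$c_k$};
\node[below right] at (2,0) {$p_k$};
\node[above right] at (6,0) {$q_k$};
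\node[above right] at (4,1) {$a$};
\node[left] at (0,-1) {$b$};
\node[right] at (8,-1) {$b$};
\node at (1.3,0.9) {$u_0$};
\node at (3.4,0.4) {$u_1$};
\node at (4.6,0.4) {$w$};
\node at (5.3,-0.9) {$v_0$};
\node at (7.4,-0.4) {$v_1$};
\node at (0.6,-0.4) {$w'$};
\end{tikzpicture}
\end{center}
\caption{A neighbourhood of $\gamma_k$, with the left and right edges identified. The polygons $u$ and $v$ are shaded.}
\label{six}
\end{figure}

To apply Corollary \ref{criterion}, choose $p_k$ on the side of $u$ and $q_k$ on the side of $v$, away from the given curve $\beta$. The push-off $\gamma'_k$ enters $u$ at $p_k$, leaves it at a point $a \in \gamma_{k+1}$, enters $v$ at $q_k$, and leaves it at a point $b \in \gamma_{k-1}$ (see Figure \ref{six}). These four points generate $CF^*(\gamma_k',\Gamma)$.

The complement of $\gamma_k'$ and the necklace has six components which are not forbidden. They are the pieces $u_0$, $u_1$ of $u$, the pieces $v_0$, $v_1$ of $v$, and two thin triangles $w$, $w'$. Two of them share an edge exactly when they are consecutive in the cyclic order
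\[ u_0,\ u_1,\ w,\ v_0,\ v_1,\ w' . \]
Any three consecutive ones fill three quadrants at a point whose fourth quadrant is forbidden. Since corners are convex, a polygon is therefore one of these regions or the union of two consecutive ones. Those with a side on $\gamma'_k$ are the following.
\begin{itemize}
\item The regions $u_0$ and $u_1$ join $p_k$ and $a$. Exactly one of them does not have $c_n$ as a corner, and only that one contributes to the differential. The same is true of $v_0$ and $v_1$, which join $q_k$ and $b$.
\item The triangles $w$ and $w'$ do not contribute, because an input from $\delta$ must occupy a quadrant of $u$ or $v$.
\item The unions $u_1 \cup w$ and $v_1 \cup w'$ can only contribute to the coefficient of $q_k$ in $\hat m_1(p_k)$. The unions $w \cup v_0$ and $w' \cup u_0$ can only contribute to the coefficient of $b$ in $\hat m_1(a)$.
\end{itemize}
So $q_k$ and $b$ span a subcomplex. Both it and the quotient have two generators, one of which is sent to $\pm t^{\mu}$ times the other for some $\mu \in \bR$. Hence $CF^*(\gamma_k',\Gamma)$ is acyclic, and so is $\Gamma$ by Corollary \ref{criterion}.

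For a general necklace, let $\hat\Gamma$ be the acyclic complex just constructed in the cover, and let $\delta$ be the projection of its differential. Consider a polygon whose consecutive sides on the curves $\gamma_k$ are joined by inputs from $\delta$. It has a unique lift with the first of these sides on the chosen lift of its curve. Each input from $\delta$ then lifts to the corresponding corner $c_k$, so the following sides also lie on the chosen lifts. Therefore \eqref{MC} holds in $\Sigma$, and
\[ CF^*(\beta,\Gamma) = \bigoplus_{\hat\beta} CF^*(\hat\beta,\hat\Gamma) , \]
where $\hat\beta$ runs over the components of the preimage of $\beta$, with all preimages of the marked point marked. The same holds for $CF^*(\Gamma,\beta)$. Section \ref{nearby} allowed several marked points on $\beta$, so these complexes are acyclic.
\end{proof}

We now construct necklaces through a given curve. We write $\tau_\gamma$ for the Dehn twist about $\gamma$, with the convention of Appendix \ref{mcg}.

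\begin{lem} \label{exist}
Let $\gamma$ be a curve.
\begin{enumerate}
\item If $\beta$ crosses $\gamma$ exactly once and $\gamma \cdot \beta = 1$, there is a necklace $(\gamma,\gamma_2,\gamma_3)$ in which $\gamma_2$ is isotopic to $\beta$ and $\gamma_3[1]$ is isotopic to $\tau_\gamma(\beta)$.
\item If $\gamma$ is separating, there is a necklace $(\gamma,\gamma_2,\gamma_3,\gamma_4)$ whose last three curves are non-separating.
\end{enumerate}
\end{lem}

\begin{proof}
Choose points $x,y \in \gamma$. Let $e_1$ and $e_n$ be the arcs of $\gamma$ running from $x$ to $y$ forwards and backwards. Suppose that we have further arcs $e_2,\ldots,e_{n-1}$ from $x$ to $y$, such that $e_1,\ldots,e_n$ have disjoint interiors and occur in counterclockwise order at both $x$ and $y$. The new arcs thus leave $x$ to the left of $\gamma$ and reach $y$ from the right.

Pick an interior point $c_k$ of each $e_k$. These points cut the graph into two stars. Thicken the star of $x$ to a polygon $u$ with corners $c_k$, and the star of $y$ to a polygon $v$. Their sides join up into curves $\gamma_k$, isotopic to $e_k e_{k-1}^{-1}$, which satisfy the first condition of Definition \ref{def-necklace}. We can keep $\gamma_1 = \gamma$ by placing $u$ on its left and $v$ on its right. Either polygon can be made as thin as we please, so we can give them equal areas. It remains to find the arcs and to check the second condition.

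For (1), take $x$ just before the crossing with $\beta$ and $y$ just after it, and let $e_2$ run parallel to $\beta$. Then $\gamma_2$ is isotopic to $\beta$, and $\gamma_3[1]$ to the oriented resolution of $\gamma \cup \beta$. The complement of $u \cup v$ is connected of genus $g-1 \geq 1$, so the second condition holds.

For (2), let $\Sigma^+$ and $\Sigma^-$ be the subsurfaces on the left and right of $\gamma$, and pick interior points $z_1 \in e_1$ and $z_4 \in e_4$. We look for arcs
\[ e_2^+: x \to z_4, \quad e_3^+: x \to z_1 \quad \text{in } \Sigma^+, \qquad e_2^-: z_4 \to y, \quad e_3^-: z_1 \to y \quad \text{in } \Sigma^- . \]
With the prescribed orders at $x$ and $y$, the ends of the two arcs on each side alternate along $\gamma$. Both sides have positive genus, so we can draw the two arcs disjointly by sending them through a handle in the two dual directions. Closed up along $\gamma$, the four arcs give part of a basis of $H_1(\Sigma,\bZ)$.

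Set $e_2 = e_2^+ e_2^-$ and $e_3 = e_3^+ e_3^-$. The only crossings are that of $e_2$ with $e_4$ and that of $e_3$ with $e_1$, so each loop $e_k e_{k-1}^{-1}$ is embedded. For $k = 2,3,4$ the homology classes of these loops are
\[ e_2^+ + e_2^-, \qquad e_3^+ + e_3^- - e_2^+ - e_2^-, \qquad -e_3^+ - e_3^- . \]
These are non-zero, so the loops are non-separating.

To remove the two crossings, take the double cover defined by a homomorphism $H_1(\Sigma,\bZ) \to \bZ/2\bZ$ which is non-zero on all four classes $e_2^\pm$, $e_3^\pm$. The curve $\gamma$ has two lifts, and each lift of one of the four arcs runs from one of them to the other. So the lifts of $e_1,\ldots,e_4$ starting at a point over $x$ have the same endpoint and disjoint interiors. Apply the construction above to these lifts, with the $c_k$ away from the preimages of $z_1$ and $z_4$. If $u$ and $v$ are thin, the resulting curves project bijectively to transverse curves in $\Sigma$.

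Each boundary component of a neighbourhood of the lifted graph represents $\pm(e_1 - e_2 + e_3 - e_4) = \pm(\gamma_1 + \gamma_3)$. Its projection is non-zero in $H_1(\Sigma,\bZ)$, so the second condition holds.
\end{proof}

\section{Isotopic curves} \label{isotopic}

We next account for the summand $\bR$.

\begin{prop} \label{rho}
There is a homomorphism $\rho: \bR \to K$ with $\Phi(\rho(a)) = (0,a)$ such that
\begin{equation} \label{flux}
[\gamma'] - [\gamma] = \rho\big(\hol(\gamma') - \hol(\gamma)\big)
\end{equation}
whenever $\gamma$ and $\gamma'$ are isotopic.
\end{prop}

\begin{proof}
Identify a neighbourhood of a curve $\gamma$ with $\bR/2\pi\bZ \times (-2\eta,2\eta)$, with its standard area form. A curve $C^1$-close to $\gamma$ is the graph of a function $f$, and its holonomy is $\hol(\gamma) - \int f$. Suppose that $f_0$ and $f_1$ have the same integral and are sufficiently $C^1$-small. Then the graph of $f_0(r) + \eta \sin(r - r_0)$ crosses each of their graphs exactly twice, bounding two bigons of equal area. We choose $r_0$ so that the crossings avoid the marked points. With its orientation reversed, this third graph forms a necklace with each of the other two. So the graphs of $f_0$ and $f_1$ have the same class in $K$.

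This proves \eqref{flux} for all $\gamma'$ near $\gamma$, with $\rho$ replaced by a function $\rho_\gamma$ defined near $0 \in \bR$. It satisfies $\rho_\gamma(0)=0$ and $\Phi(\rho_\gamma(a)) = (0,a)$.

By Lemma \ref{exist}, $\gamma$ is the first curve of a necklace with $n \geq 3$. Perturb each $\gamma_k$ so that its holonomy changes by a small amount $a_k$. Since $\partial(u-v) = \sum_k \gamma_k$, the difference $\omega(u) - \omega(v)$ changes by $\sum_k a_k$. If this sum vanishes we still have a necklace, so
\[ \sum_k \rho_{\gamma_k}(a_k) = 0 \quad \text{whenever} \quad \sum_k a_k = 0 . \]
Taking only two of the $a_k$ to be non-zero gives $\rho_{\gamma_1}(a) = -\rho_{\gamma_3}(-a) = \rho_{\gamma_2}(a)$. Taking three then gives $\rho_\gamma(a) + \rho_\gamma(b) = \rho_\gamma(a+b)$ for small $a$ and $b$. So $\rho_\gamma$ extends uniquely to a homomorphism on $\bR$, which sends $a$ to $j \rho_\gamma(a/j)$ for large integers $j$.

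Additivity implies that $\rho_{\gamma'} = \rho_\gamma$ for $\gamma'$ near $\gamma$. Hence $\rho_\gamma$ is constant along any isotopy, and \eqref{flux} holds along it with $\rho = \rho_\gamma$.

It remains to see that $\rho_\gamma$ does not depend on $\gamma$. We have shown that $\rho_{\gamma_1} = \rho_{\gamma_2}$ for the necklaces of Lemma \ref{exist}. By its first part, two curves which cross once give the same homomorphism, whatever their orientations. By Theorem \ref{classical}, all non-separating curves then give the same homomorphism. By the second part of the lemma, so do the separating curves.
\end{proof}

\section{Computing the Grothendieck group} \label{computing}

Let $\bar K = K/\rho(\bR)$. Since $\Phi$ maps $\rho(\bR)$ isomorphically onto the summand $\bR$, we must show that the induced map
\[ \bar\Phi: \bar K \to H_1(S\Sigma,\bZ) \]
is an isomorphism.

By Proposition \ref{rho}, $\bar K$ is obtained from $K$ by identifying isotopic curves. Area preserving diffeomorphisms act on the Fukaya category, and every mapping class contains one. So the mapping class group acts on $\bar K$, through its action on curves. Composing $\bar\Phi$ with $\pi_*$ gives each $\xi \in \bar K$ a class in $H_1(\Sigma,\bZ)$, so the intersection number $\gamma \cdot \xi$ with a curve is defined.

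\begin{lem} \label{fixed}
The Lickorish curves generate $\bar K$, and the mapping class group fixes every element of $\bar K$ whose class in $H_1(\Sigma,\bZ)$ vanishes.
\end{lem}

\begin{proof}
Let $L \subset \bar K$ be the subgroup generated by the Lickorish curves, and let $\gamma$ be one of them. We claim that
\begin{equation} \label{twist}
\tau_\gamma(\xi) = \xi + (\gamma \cdot \xi) [\gamma] \qquad \text{for } \xi \in L .
\end{equation}
It suffices to take $\xi = [\beta]$ for a Lickorish curve $\beta$. The formula is clear if $\beta$ is equal to $\gamma$ or disjoint from it. Otherwise the two curves cross once. The formula does not depend on the orientation of $\gamma$, so we may assume that $\gamma \cdot \beta = 1$. It is then the relation given by the first necklace of Lemma \ref{exist}.

By \eqref{twist}, $\tau_\gamma$ maps $L$ onto itself. These twists generate the mapping class group, which is transitive on unoriented non-separating curves. So $L$ contains all non-separating curves. By the second necklace of Lemma \ref{exist} it contains the separating ones too, and $L = \bar K$. The last assertion now follows from \eqref{twist}.
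\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P \subset \Sigma$ be a pair of pants with connected complement, and let $T \in \bar K$ be the sum of its oriented boundary curves. Any two such pairs of pants differ by a mapping class, and $T$ is null-homologous. By Lemma \ref{fixed}, $T$ does not depend on $P$.

Arrange $2g-2$ pairs of pants in a ring, and glue each to its two neighbours and to the one opposite. (For $g=2$, this means gluing two pairs of pants along all three boundary circles.) The result is a decomposition of $\Sigma$ in which every pair of pants has connected complement. Each cutting curve occurs as a boundary once with each orientation, so
\[ (2g-2)\, T = 0 . \]

Let $\alpha_i$, $\beta_i$ and $\kappa_i$ be the Lickorish curves, named as in Theorem \ref{classical}. We have $\pm[\alpha_i] \pm [\kappa_i] \pm [\alpha_{i+1}] = T$. So $\bar K$ is generated by the $[\alpha_i]$, the $[\beta_i]$ and $T$, and these define a surjection
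\[ \bZ^{2g} \oplus \bZ/(2g-2)\bZ \to \bar K . \]
The map $\bar\Phi$ sends the $[\alpha_i]$ and $[\beta_i]$ to lifts of a basis of $H_1(\Sigma,\bZ)$, and it sends $T$ to $-[F]$ by Lemma \ref{lifts}. By \eqref{gysin}, the composite of our surjection with $\bar\Phi$ is an isomorphism. Hence so is $\bar\Phi$.
\end{proof}

\appendix

\section{Tangent lifts and holonomy} \label{holonomy}

The circle bundle $S\Sigma$ has Euler number $2-2g \neq 0$. Its Gysin sequence shows that $\pi^*\omega$ is exact, so that $\theta$ exists. It also gives the exact sequence
\begin{equation} \label{gysin}
0 \to \bZ/(2g-2)\bZ \to H_1(S\Sigma,\bZ) \to H_1(\Sigma,\bZ) \to 0 ,
\end{equation}
whose first term is generated by the counterclockwise fibre $F$.

Join every point of $S\Sigma$ to a base point by a fixed path. Any piecewise smooth path $\ell$ can then be closed up to a loop, whose homology class we denote by $[\ell]$. We define
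\[ \Theta(\ell) = \Big( [\ell], \int_\ell \theta \Big) \in H_1(S\Sigma,\bZ) \oplus \bR . \]
This is additive under concatenation. By Stokes' theorem, a homotopy of loops changes $\Theta$ by $(0,a)$, where $a$ is the signed area of its projection to $\Sigma$. In particular $\Theta(F)$ is the same for all fibres, and an isotopy of curves changes $\hol$ by the signed area which it sweeps.

\begin{lem} \label{lifts}
\mbox{}
\begin{enumerate}
\item $\Phi(\gamma[1]) = -\Phi(\gamma)$.
\item Let $\ell$ be the loop of unit tangent vectors to the boundary of a polygon $u$, turning left through the exterior angle at each corner. Then $\Theta(\ell) = \Theta(F) + (0,\omega(u))$. The same holds for the loop of their negatives.
\item The tangent lifts of the oriented boundary curves of a pair of pants sum to $-[F]$ in $H_1(S\Sigma,\bZ)$.
\end{enumerate}
\end{lem}

\begin{proof}
Rotating each vector of a loop by a half turn is a homotopy whose projection has no area. This proves (1) and the last sentence of (2). For the rest of (2), pull back $S\Sigma$ to the disc by the immersion $u$. The tangent vector makes one turn around the boundary of a disc, so $\ell$ is homotopic to a fibre by a homotopy which covers the disc once. For (3), trivialize the tangent bundle of the pair of pants by embedding it in the plane. The boundary curves have rotation numbers $1$, $-1$ and $-1$.
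\end{proof}

\section{Mapping classes} \label{mcg}

All mapping classes preserve the orientation, and each contains an area preserving diffeomorphism by Moser's theorem \cite{moser}. We choose the direction of Dehn twists so that, if $\beta$ crosses $\gamma$ once and $\gamma \cdot \beta = 1$, then $\tau_\gamma(\beta)$ is isotopic to the oriented resolution of $\gamma \cup \beta$.

The first statement below follows from the classification of surfaces, and the third is Lickorish's theorem \cite{lickorish}. For all three, see \cite[Section 1.3 and Chapter 4]{FM}.

\begin{thm} \label{classical}
\mbox{}
\begin{enumerate}
\item The mapping class group acts transitively on isotopy classes of unoriented non-separating curves, and on isotopy classes of embedded pairs of pants with connected complement.
\item Up to isotopy and orientation, any two non-separating curves are joined by a sequence of curves in which consecutive terms cross exactly once.
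\item The mapping class group is generated by the Dehn twists about $3g-1$ non-separating curves $\alpha_1,\ldots,\alpha_g$, $\beta_1,\ldots,\beta_g$, $\kappa_1,\ldots,\kappa_{g-1}$, called the {\bf Lickorish curves}. Any two of them are disjoint or cross exactly once. The $\alpha_i$ and $\beta_i$ form a basis of $H_1(\Sigma,\bZ)$, and $\alpha_i$, $\kappa_i$, $\alpha_{i+1}$ bound a pair of pants with connected complement.
\end{enumerate}
\end{thm}

\end{document}
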